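\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lsup}{\overline{L}}
\newcommand{\Linf}{\underline{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\bf\Large Large deviations for quantum spin systems\\[2mm]
without imaginary time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the theorem of Ogata and Rey-Bellet \cite{ORB}
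that finite-range macroscopic observables of a quantum spin chain satisfy a
large deviation principle in every translation invariant, asymptotically
decoupled state. The original proof controls the overlap of two spectral
projections through Araki's theorem on the dynamics at complex times \cite{Ar}.
We control it by choosing an extremal operator and computing a single
commutator. The argument also allows interactions with superexponentially
decaying tails. Short proofs of the other theorems of \cite{ORB}, on conserved
and on classical observables in any dimension, are included.
\end{abstract}

\section{Introduction}

When the energy or the magnetization per site of a large system in equilibrium
is measured, the outcome is nearly always close to its mean. A large deviation
principle describes the exceptions: it assigns to each value a rate, per unit
volume, at which the probability of observing that value decays.

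For classical systems such principles follow from an argument of Ruelle and
Lanford \cite{Ru,La}, developed further in \cite{LPS,Pf}. One cuts the system
into nearly independent blocks and prescribes the value of the observable in
each block. Up to a small error, this forces its value in the whole system.

For quantum systems the last step fails, because the observable $K$ of the whole
system need not commute with the sum $K'$ of the block observables. The results
of \cite{NR,LRB,HMO,Og} were obtained instead from the moment generating
function; in particular Ogata \cite{Og} treated KMS states and finitely
correlated states of spin chains with transfer operators. Ogata and Rey-Bellet
\cite{ORB} then made the Ruelle-Lanford argument work for all translation
invariant, asymptotically decoupled states of a chain. The difficulty is to show
that spectral projections $P$ of $K$ and $Q$ of $K'$, belonging to
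macroscopically different values, satisfy $\|PQ\|\le e^{-tn}$ on $n$ sites,
where $t$ can be made \emph{arbitrarily large} by taking long blocks. Their
proof starts from Araki's theorem \cite{Ar} that the evolution of a local
observable is entire in time. It uses the resulting bounds on Dyson series, for a
family of interpolating Hamiltonians, to estimate $e^{\beta K}e^{-\beta K'}$,
and then passes to projections by covering the spectrum with small windows.

Later estimates of this kind also go through imaginary time. Arad, Kuwahara and
Landau \cite{AKL} bound such overlaps in every dimension, but with a fixed
exponential rate, which is not enough here. Avdoshkin and Dymarsky \cite{AD}
obtain superexponential decay for the matrix elements of a local operator on a
chain. Araki's theorem has been reproved and extended to interactions with tails
in \cite{PP,SA}, by summing series of nested commutators.

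Our proof uses no dynamics and no expansion. We consider $\|PAQ\|$ for operators
$A$ whose support $S$ consists of few intervals, and choose $A$ and $S$ to
maximize $e^{-\lambda|S|}\|PAQ\|$. Comparing $A$ with the terms of $KA-AK'$
shows that the optimal $S$ is large, and comparing it with the identity then
shows that $\|PQ\|$ is small. This is Proposition~\ref{overlap}. It replaces
Araki's theorem together with Propositions 4.9 and 4.10 of \cite{ORB}.

The block construction and the reduction to an overlap estimate are taken from
\cite{LPS,ORB}. Inequality \eqref{sylvester} is the elementary bound behind the
$\sin\Theta$ theorem of Davis and Kahan \cite{DK}. Taking a supremum over all
operators with a given support is familiar from proofs of Lieb-Robinson bounds
\cite{NS}, and the geometric input, that an interval has only two ends, is the
same as in \cite{Ar}. What we have not found in the literature is the extremal
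argument that combines these facts. Apart from linear algebra, the only results
used without proof are Varadhan's lemma and convex duality, and they serve only
to identify the rate function.

Section 2 reduces the large deviation principle to one inequality, and Section 3
fixes the setting. Section 4 verifies the inequality for (a) conserved
quantities, (b) classical observables and (c) observables of a spin chain. Case
(c), Theorem~\ref{main}, is the main theorem, and its proof does not use (a) or
(b).

\section{Ruelle-Lanford functions}

Let $\mu_n$ be probability measures on $\bR$, all supported in one compact
interval $T$, and let $v_n\to\infty$. For a Borel set $B$ put
\[
\Lsup(B)=\limsup_{n\to\infty}\frac{\log\mu_n(B)}{v_n},\qquad
\Linf(B)=\liminf_{n\to\infty}\frac{\log\mu_n(B)}{v_n},
\]
with $\log 0=-\infty$. Write $B_\eps(x)=(x-\eps,x+\eps)$ and
\[
\overline{s}(x)=\inf_{\eps>0}\Lsup(B_\eps(x)),\qquad
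\underline{s}(x)=\inf_{\eps>0}\Linf(B_\eps(x)).
\]
When these two functions coincide, their common value $s$ is called the
\emph{Ruelle-Lanford function}. The following criterion is standard; compare
\cite{LPS,ORB}.

\begin{proposition}\label{RL}
Suppose that for all $x_1,x_2\in\bR$ and $\eps>0$, with $x=(x_1+x_2)/2$,
\begin{equation}\label{goal}
\Linf(B_{6\eps}(x))\ \ge\ \limsup_{m\to\infty}\frac{\log p_m}{2v_m},
\qquad p_m=\mu_m(B_\eps(x_1))\,\mu_m(B_\eps(x_2)).
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] The Ruelle-Lanford function $s$ exists and is concave and upper
semicontinuous, and the sets $\{s\ge t\}$, $t\in\bR$, are compact.
\item[(ii)] The $\mu_n$ satisfy the large deviation principle on the scale $v_n$
with rate function $-s$. That is, $\Linf(O)\ge\sup_O s$ for open $O$ and
$\Lsup(C)\le\sup_C s$ for closed $C$.
\item[(iii)] The limit
$f(\alpha)=\lim_n v_n^{-1}\log\int e^{v_n\alpha y}\,d\mu_n(y)$ exists for all
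$\alpha\in\bR$, and
\[
f(\alpha)=\sup_x\,(\alpha x+s(x)),\qquad
s(x)=\inf_\alpha\,(f(\alpha)-\alpha x).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $x_1=x_2$, \eqref{goal} reads $\Linf(B_{6\eps}(x))\ge\Lsup(B_\eps(x))$, so
$s$ exists. In general the right side of \eqref{goal} is at least
$(s(x_1)+s(x_2))/2$, so $s$ is midpoint concave. If $s(x)<t$, then $\Lsup(B)<t$
for some open interval $B$ around $x$, and $s<t$ on all of $B$. Hence $s$ is
upper semicontinuous, and concavity passes from dyadic weights to all weights.
Since $s=-\infty$ outside $T$, (i) follows.

The lower bound in (ii) holds because $O$ contains an interval around each of
its points. For the upper bound let $t>\sup_C s$. Finitely many open intervals
$B$ with $\Lsup(B)<t$ cover $C\cap T$, and so $\Lsup(C)\le t$.

Varadhan's lemma \cite[Theorem 4.3.1]{DZ} says that, given (i) and (ii),
$v_n^{-1}\log\int e^{v_n h}d\mu_n\to\sup(h+s)$ for every continuous $h$ on $T$.
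This gives the first formula in (iii). The second follows because a lower
semicontinuous convex function $\bR\to[0,\infty]$ equals its double Legendre
transform \cite[Lemma 4.5.8]{DZ}.
\end{proof}

\section{Quantum lattice systems}

\subsection{Interactions and states}

\noindent{\bf Algebras.} Each site of $\bZ^d$ carries a copy of a fixed
finite-dimensional $C^*$-algebra, which we regard as an algebra of matrices. We
write $\calO$ for the quasi-local algebra, $\calO_S$ for the subalgebra
generated by the sites in $S$, and $\tr$ for the trace in a finite volume.
Algebras of disjoint sets commute.

\medskip
\noindent{\bf Interactions.} An interaction $\Psi$ is a translation invariant
family of selfadjoint $\psi_X\in\calO_X$, indexed by the nonempty finite sets
$X\subset\bZ^d$. We always assume
\[
\|\Psi\|=\sum_{X\ni0}|X|^{-1}\|\psi_X\|<\infty .
\]
For finite $\Lambda$ put $K_\Lambda=\sum_{X\subset\Lambda}\psi_X$, so that
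$\|K_\Lambda\|\le|\Lambda|\,\|\Psi\|$. The same sum for a second interaction
$\Phi$ is denoted by $H_\Lambda$. We say that $\Psi$ has \emph{finite range} if
$\psi_X=0$ whenever $\diam X$ is large enough, and that $\Psi$ is
\emph{classical} if all $\psi_X$ lie in one commutative $C^*$-subalgebra of
$\calO$.

\medskip
\noindent{\bf Distributions.} Let $\Lambda(n)=\{0,\dots,n-1\}^d$ and $v_n=n^d$,
and let $\I_B(K)$ be the spectral projection of $K$ for the set $B$. In a state
$\omega$, the observable $n^{-d}K_{\Lambda(n)}$ has the distribution
\begin{equation}\label{mu}
\mu_n(B)=\omega\bigl(\I_B(n^{-d}K_{\Lambda(n)})\bigr).
\end{equation}
These measures are supported in $[-\|\Psi\|,\|\Psi\|]$, and for them the
function in Proposition~\ref{RL}(iii) is
\begin{equation}\label{f}
f(\alpha)=\lim_{n\to\infty}n^{-d}\log\omega\bigl(e^{\alpha K_{\Lambda(n)}}\bigr).
\end{equation}

\subsection{Asymptotically decoupled states}

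\begin{definition}[\cite{Pf,ORB}]\label{AD}
A state $\omega$ is \emph{asymptotically decoupled} if there are nonnegative
integers $g(m)=o(m)$ and nonnegative numbers $c(m)=o(m^d)$ with the following
property. If $C$ is a cube of side $m$ and $C^+$ is the concentric cube of side
$m+2g(m)$, then
\[
e^{-c(m)}\omega(A)\omega(B)\le\omega(AB)\le e^{c(m)}\omega(A)\omega(B)
\]
for all nonnegative $A\in\calO_C$ and $B\in\calO_{\bZ^d\setminus C^+}$.
\end{definition}

The property survives an increase of $g$, so we take $g\ge1$. Only the left
inequality will be used. Product states and classical Gibbs states are examples;
for KMS states and finitely correlated states see \cite[Section 3.2]{ORB}. Here,
as in \cite{ORB}, decoupling is a hypothesis of the theorems, and we do not
revisit its verification for particular states.

\section{Quantum large deviation theorems}

\subsection{Preliminaries}\label{prelim}

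Fix $x_1,x_2\in\bR$ and $\eps>0$, and let $x$ and $p_m$ be as in \eqref{goal}.
Let $g$ be as in Definition~\ref{AD}; in Section~\ref{conserved} take $g=1$.
Given $m$ and a large $n$, put
\[
l=m+g(m),\qquad k=2\lfloor n/(2l)\rfloor,\qquad b=k^d,\qquad N=n^d .
\]
The \emph{blocks} $C_1,\dots,C_b\subset\Lambda(n)$ are the cubes
$\Lambda(m)+lz$ with $z\in\Lambda(k)$. Their number is even, and they are
separated by corridors of width $g(m)$.

We always let $n\to\infty$ first, so that $b/N\to l^{-d}$, and then
$m\to\infty$, so that $l/m\to1$. A statement holds \emph{eventually} if, for
each sufficiently large $m$, it holds for all sufficiently large $n$. A quantity
$\eta=\eta(m,n)\ge0$ is \emph{negligible} if $\lim_m\limsup_n\eta/N=0$. For
instance, $N-bm^d$ and $b\,c(m)$ are negligible. Write
\[
K=K_{\Lambda(n)},\qquad K'=\sum_{j=1}^bK_{C_j}.
\]

\begin{lemma}\label{bulk}
$\|K-K'\|$ is negligible.
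\end{lemma}

\begin{proof}
Put $w(n)=\sum_{X\subset\Lambda(n)}\|\psi_X\|$, so that
$\|K-K'\|\le w(n)-b\,w(m)$. Exactly $|X|$ translates of $X$ contain $0$, so
$\|\Psi\|$ is the sum of $\|\psi_X\|$ over one $X$ from each translation class.
The number of translates of $X$ inside $\Lambda(n)$, divided by $n^d$, is at
most $1$ and tends to $1$. Hence $w(n)/n^d\to\|\Psi\|$ by dominated convergence,
and $\limsup_n\|K-K'\|/N\le\|\Psi\|-w(m)/l^d\to0$.
\end{proof}

We shall compare the two projections
\[
P=1-\I_{B_{6\eps}(x)}(K/N),\qquad
Q=\prod_{j\le b/2}\I_{B_\eps(x_1)}(K_{C_j}/m^d)
\prod_{j>b/2}\I_{B_\eps(x_2)}(K_{C_j}/m^d).
\]
The projection $Q$ commutes with $K'$, and $\|(K'-bm^dx)Q\|\le\eps bm^d$. Since
$N-bm^d$ is negligible, eventually
\begin{equation}\label{window}
\|(K'-Nx)Q\|\le2\eps N .
\end{equation}
With Lemma~\ref{bulk} this gives
$6\eps N\|PQ\|\le\|P(K-Nx)Q\|\le3\eps N$, so eventually
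\begin{equation}\label{half}
\|PQ\|\le1/2 .
\end{equation}
If $\omega$ is translation invariant and asymptotically decoupled, splitting off
the factors of $Q$ one at a time gives
\begin{equation}\label{product}
p_m^{b/2}\le e^{b\,c(m)}\,\omega(Q).
\end{equation}
The passage to the limit is the same in all three cases.

\begin{lemma}\label{limit}
Suppose there is a negligible $\eta$ such that, for every $t>0$, eventually
\[
p_m^{b/2}\le e^{\eta}\bigl(\mu_n(B_{6\eps}(x))+e^{-tN}\bigr).
\]
Then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Bound the sum by twice its larger term, take logarithms, divide by $N$ and take
the lower limit in $n$. For all large $m$ we get
\[
\frac{\log p_m}{2l^d}\le\limsup_{n\to\infty}\frac{\eta}{N}
+\max\{\Linf(B_{6\eps}(x)),-t\}.
\]
Let $m\to\infty$ and then $t\to\infty$. These steps remain valid when $p_m=0$ or
$\Linf(B_{6\eps}(x))=-\infty$.
\end{proof}

\subsection{Conserved quantities}\label{conserved}

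Let $\omega_n(A)=\tr(Ae^{-H_{\Lambda(n)}})/\tr e^{-H_{\Lambda(n)}}$ be the finite
volume Gibbs state of $\Phi$. For $\Phi=0$ it is the tracial state. The next
statement combines Theorems 4.4 and 4.5 of \cite{ORB}, with the free energy
normalized to vanish at $\alpha=0$.

\begin{theorem}
Suppose that $[H_{\Lambda(n)},K_{\Lambda(n)}]=0$ for all $n$. Then the measures
$\mu_n(B)=\omega_n(\I_B(n^{-d}K_{\Lambda(n)}))$ satisfy (i)--(iii) of
Proposition~\ref{RL}, with
\[
f(\alpha)=\lim_{n\to\infty}n^{-d}\log
\frac{\tr e^{-H_{\Lambda(n)}+\alpha K_{\Lambda(n)}}}{\tr e^{-H_{\Lambda(n)}}}.
\]
The same holds for the measures \eqref{mu} if
$e^{-c(n)}\omega(A)\le\omega_n(A)\le e^{c(n)}\omega(A)$ for all nonnegative
$A\in\calO_{\Lambda(n)}$, where $c(n)=o(n^d)$.
\end{theorem}

\begin{proof}
Put $H=H_{\Lambda(n)}$, $H'=\sum_jH_{C_j}$ and $\delta=1+\|H-H'\|$. Then
$\delta$ is negligible by Lemma~\ref{bulk}, and $H'$ commutes with $Q$. For an
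eigenvalue $E$ of $H'$ consider the projections $q=Q\,\I_{\{E\}}(H')$ and
$F=\I_{(E+2\delta,\infty)}(H)$. We have $2\delta\|Fq\|\le\|(H-E)q\|\le\delta$,
and eventually $\|Pq\|\le1/2$ by \eqref{half}. Thus $q(1-P-F)q\ge q/2$. Since
$H$ and $K$ commute, $e^{-H}(1-P)$ is nonnegative and at least
$e^{-E-2\delta}(1-P-F)$. Therefore
\[
\tr\bigl(q\,e^{-H}(1-P)\bigr)\ge\tfrac12e^{-E-2\delta}\tr q .
\]
The projections $q$ add up to $Q\le1$, so summing over $E$ gives
\[
\tr\bigl(e^{-H}(1-P)\bigr)\ge\tfrac12e^{-2\delta}\tr(e^{-H'}Q)
=\tfrac12e^{-2\delta}\,p_m^{b/2}\,\tr e^{-H'} .
\]
By the min-max principle $\tr e^{-H'}\ge e^{-\delta}\tr e^{-H}$. Hence
$p_m^{b/2}\le2e^{3\delta}\mu_n(B_{6\eps}(x))$, and Lemma~\ref{limit} applies.
Replacing $\omega_n$ by $\omega$ changes the measures by factors $e^{o(n^d)}$,
which affect neither \eqref{goal} nor $f$.
\end{proof}

\subsection{Classical observables}

The following is Theorem 4.7 of \cite{ORB}, where translation invariance of
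$\omega$ is used tacitly.

\begin{theorem}
Let $\Psi$ be classical, and let $\omega$ be translation invariant and
asymptotically decoupled. Then the measures \eqref{mu} satisfy (i)--(iii) of
Proposition~\ref{RL}, with $f$ given by \eqref{f}.
\end{theorem}

\begin{proof}
Here $P$ and $Q$ commute, so $PQ$ is a projection, and by \eqref{half} it is
eventually zero. Then $\omega(Q)\le\omega(1-P)=\mu_n(B_{6\eps}(x))$. Apply
\eqref{product} and Lemma~\ref{limit}.
\end{proof}

\subsection{Dimension 1}

Without commutativity, \eqref{half} must be improved to a bound that beats every
exponential. Let $d=1$. By an interval we now mean a set of consecutive
integers. For $\lambda\ge0$ put
\[
J_\lambda=\sum_{X\ni0}e^{\lambda|X|}\|\psi_X\| .
\]

\begin{proposition}\label{overlap}
Suppose that $\psi_X=0$ unless $X$ is an interval, and let $\lambda>0$ be such
that $0<J_\lambda<\infty$. Let $D\subset\Lambda\subset\bZ$ be finite, and put
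$K=K_\Lambda$ and $K'=K_{\Lambda\setminus D}$. Given $E\in\bR$ and $r,\Delta>0$,
let $P=1-\I_{B_{r+\Delta}(E)}(K)$, and let $Q\in\calO_\Lambda$ be a projection
that commutes with $K'$ and satisfies $\|(K'-E)Q\|\le r$. Then
\[
\|PQ\|\le\exp\Bigl(-\frac{\lambda}{2J_0}\bigl(\Delta-6J_\lambda|D|\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
For every $A\in\calO_\Lambda$,
\[
P(KA-AK')Q=(K-E)PAQ-PAQ(K'-E).
\]
The first term on the right has norm at least $(r+\Delta)\|PAQ\|$, and the
second has norm at most $r\|PAQ\|$. Hence
\begin{equation}\label{sylvester}
\Delta\,\|PAQ\|\le\|P(KA-AK')Q\| .
\end{equation}

Call a set $S$ \emph{admissible} if $D\subset S\subset\Lambda$ and $S$ is a
union of at most $|D|$ intervals. The set $D$ is admissible. By compactness we
can choose an admissible $S$ and an $A\in\calO_S$ with $\|A\|\le1$ that maximize
\[
e^{-\lambda|S|}\,\|PAQ\| .
\]
Put $M=\|PAQ\|\le1$. Maximality means that
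\begin{equation}\label{max}
\|PBQ\|\le e^{\lambda(|S'|-|S|)}M\,\|B\|
\qquad\text{for all admissible $S'$ and $B\in\calO_{S'}$.}
\end{equation}
In particular, $S'=D$ and $B=1$ give
\begin{equation}\label{identity}
\|PQ\|\le e^{-\lambda(|S|-|D|)}M .
\end{equation}
So we may assume $M>0$, and it remains to show that $S$ is large.

Write $KA-AK'=\sum_XB_X$, summed over the intervals $X\subset\Lambda$, where
$B_X=\psi_XA$ if $X$ meets $D$ and $B_X=[\psi_X,A]$ otherwise. If $X$ misses
$S$, it also misses $D$, and $B_X=0$. If $X$ meets $S$, then $S\cup X$ is
admissible and $B_X\in\calO_{S\cup X}$, so \eqref{max} gives
\[
\|PB_XQ\|\le2\|\psi_X\|\,e^{\lambda|X\setminus S|}M .
\]
The sum of these bounds over $X\subset S$ is at most $2J_0|S|M$. Any other
interval $X$ that meets $S$ contains an endpoint of one of the intervals forming
$S$. There are at most $2|D|$ such endpoints, so these $X$ contribute at most
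$4J_\lambda|D|M$. Inserting this in \eqref{sylvester} and dividing by $M$, we
find
\[
\Delta\le2J_0|S|+4J_\lambda|D| .
\]
As $J_0\le J_\lambda$, it follows that
$|S|-|D|\ge(\Delta-6J_\lambda|D|)/(2J_0)$. Now use \eqref{identity} and $M\le1$.
\end{proof}

We come to the main theorem. For finite range it is Theorem 4.11 of \cite{ORB}.

\begin{theorem}\label{main}
Let $\omega$ be a translation invariant, asymptotically decoupled state of a
spin chain. Suppose that $\Psi$ has finite range or, more generally, that
\begin{equation}\label{decay}
\sum_{X\ni0}e^{\lambda\diam X}\|\psi_X\|<\infty\qquad\text{for all }\lambda>0 .
\end{equation}
Then the measures $\mu_n(B)=\omega(\I_B(n^{-1}K_{\Lambda(n)}))$ have a concave
Ruelle-Lanford function $s$, and they satisfy the large deviation principle on
the scale $n$ with rate function $-s$. The limit
$f(\alpha)=\lim_n n^{-1}\log\omega(e^{\alpha K_{\Lambda(n)}})$ exists for every
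real $\alpha$, and
\[
s(x)=\inf_\alpha\,(f(\alpha)-\alpha x).
\]
\end{theorem}

\begin{proof}
Regroup the interaction by assigning each $\psi_X$ to the smallest interval
containing $X$. This leaves $K_I$ unchanged for every interval $I$. By
\eqref{decay}, the regrouped interaction has
\[
J_\lambda\le\sum_{X:\,\min X=0}(1+\diam X)\,e^{\lambda(1+\diam X)}\|\psi_X\|<\infty
\]
for all $\lambda$, the sum being over the original terms. We may assume $J_0>0$,
since otherwise every $\mu_n$ is the point mass at $0$.

Take $K,K',P,Q$ as in Section~\ref{prelim}, and let
$D=\Lambda(n)\setminus\bigcup_jC_j$. Because $g\ge1$, an interval in
$\Lambda(n)$ that misses $D$ lies in a single block, so
$K'=K_{\Lambda(n)\setminus D}$. Given $t>0$, fix $\lambda=tJ_0/\eps$. Since
$|D|=n-bm$ is negligible, eventually $6J_\lambda|D|\le2\eps n$. By
\eqref{window}, Proposition~\ref{overlap} applies with $E=nx$, $r=2\eps n$ and
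$\Delta=4\eps n$. Thus eventually
\[
\|PQ\|\le e^{-\lambda\eps n/J_0}=e^{-tn}.
\]
The inequality $(U+V)^*(U+V)\le2U^*U+2V^*V$, with $U=Q(1-P)$ and $V=QP$, gives
$Q\le2(1-P)+2\|PQ\|^2$. Together with \eqref{product} this yields, eventually,
\[
p_m^{b/2}\le e^{b\,c(m)}\omega(Q)
\le2e^{b\,c(m)}\bigl(\mu_n(B_{6\eps}(x))+e^{-tn}\bigr).
\]
Lemma~\ref{limit} gives \eqref{goal}, and Proposition~\ref{RL} gives the
theorem.
\end{proof}

\begin{remark}
The essential use of $d=1$ is the count of endpoints in
Proposition~\ref{overlap}: however large $S$ is, it has at most $2|D|$ of them.
For this reason the large constant $J_\lambda$ multiplies only $|D|$ and not
$|S|$, and $\lambda$ may be taken as large as we please. For $d\ge2$ the
boundary of a connected set can be comparable to its volume, and the argument
does not give an arbitrarily large rate.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKL} Arad, I., Kuwahara, T., and Landau, Z.:
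Connecting global and local energy distributions in quantum spin models on a
lattice. J. Stat. Mech., 033301 (2016). arXiv:1406.3898

\bibitem{Ar} Araki, H.:
Gibbs states of a one dimensional quantum lattice.
Comm. Math. Phys. {\bf 14}, 120--157 (1969)

\bibitem{AD} Avdoshkin, A. and Dymarsky, A.:
Euclidean operator growth and quantum chaos.
Phys. Rev. Research {\bf 2}, 043234 (2020). arXiv:1911.09672

\bibitem{DK} Davis, C. and Kahan, W.~M.:
The rotation of eigenvectors by a perturbation. III.
SIAM J. Numer. Anal. {\bf 7}, 1--46 (1970)

\bibitem{DZ} Dembo, A. and Zeitouni, O.:
{\em Large deviations techniques and applications}. Second edition.
New York: Springer, 1998

\bibitem{HMO} Hiai, F., Mosonyi, M., and Ogawa, T.:
Large deviations and Chernoff bound for certain correlated states on a spin
chain. J. Math. Phys. {\bf 48}, 123301 (2007)

\bibitem{La} Lanford III, O.~E.:
Entropy and equilibrium states in classical statistical mechanics.
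In Lecture Notes in Physics {\bf 20}. Berlin: Springer, 1973, pp.~1--113

\bibitem{LRB} Lenci, M. and Rey-Bellet, L.:
Large deviations in quantum lattice systems: one-phase region.
J. Stat. Phys. {\bf 119}, 715--746 (2005)

\bibitem{LPS} Lewis, J.~T., Pfister, C.-E., and Sullivan, W.~G.:
Entropy, concentration of probability and conditional limit theorems.
Markov Process. Related Fields {\bf 1}, 319--386 (1995)

\bibitem{NS} Nachtergaele, B. and Sims, R.:
Lieb-Robinson bounds and the exponential clustering theorem.
Comm. Math. Phys. {\bf 265}, 119--130 (2006)

\bibitem{NR} Neto\v{c}n\'y, K. and Redig, F.:
Large deviations for quantum spin systems.
J. Stat. Phys. {\bf 117}, 521--547 (2004)

\bibitem{Og} Ogata, Y.:
Large deviations in quantum spin chains.
Comm. Math. Phys. {\bf 296}, 35--68 (2010)

\bibitem{ORB} Ogata, Y. and Rey-Bellet, L.:
Ruelle-Lanford functions for quantum spin systems. arXiv:1009.4491 (2010).
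Published as: Ruelle-Lanford functions and large deviations for asymptotically
decoupled quantum systems. Rev. Math. Phys. {\bf 23}, 211--232 (2011).
Statement numbers refer to the arXiv version.

\bibitem{PP} P\'erez-Garc\'ia, D. and P\'erez-Hern\'andez, A.:
Locality estimates for complex time evolution in 1D.
Comm. Math. Phys. {\bf 399}, 929--970 (2023). arXiv:2004.10516

\bibitem{Pf} Pfister, C.-E.:
Thermodynamical aspects of classical lattice systems.
In {\em In and out of equilibrium}, Progr. Probab. {\bf 51}.
Boston: Birkh\"auser, 2002, pp.~393--472

\bibitem{Ru} Ruelle, D.:
Correlation functionals. J. Math. Phys. {\bf 6}, 201--220 (1965)

\bibitem{SA} Scandi, M. and Alhambra, \'A.~M.:
Statistical mechanics of one-dimensional long range quantum systems: complex
time evolution and transfer operators. arXiv:2612.13803 (2026)

\end{thebibliography}
\end{document}
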